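# Limits of supervised learning and rigorous scaling of the PCA entropy in the extended Aubry-André-Harper chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks and principal component analysis (PCA) have been used numerically to identify the phases of the extended Aubry-André-Harper chain. We replace three such observations by theorems valid at arbitrarily large size $N$. For the interacting chain, we construct a classifier that makes no errors on a single vector of level spacings, outside an $O(1/N)$ neighborhood of the class boundaries. It works equally well for fictitious boundaries, so this kind of success cannot establish a many-body critical phase. For the noninteracting chain, we prove that the PCA entropy is $O(1)$ throughout the delocalized phase and $\ln N-O(1)$ throughout the localized phase. With purely off-diagonal modulation, it lies between $c\ln N$ and $(1-c)\ln N$ at the transition and at almost every critical coupling, but takes the localized value on a dense set of couplings. On this line we also prove that the normalized entropy admits no scaling collapse, whereas the width of the PCA spectrum scales with the exact exponent $\nu=1/2$.

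## I. INTRODUCTION

Machine learning is now a common way to search for phases whose order parameters are unknown. Supervised methods extend labels from a few training points to a whole phase diagram. Unsupervised methods such as PCA look for changes in the structure of unlabeled data. Both are usually validated only at the sizes that can be diagonalized.

The extended Aubry-André-Harper (EAAH) chain is a demanding test. Without interactions it has delocalized, localized and critical phases [1–3]. With interactions, small-size numerics suggest a many-body critical (MBC) phase besides the ergodic and many-body localized ones [4,5]. Its fate at large sizes is unknown, although MBC phases have recently been constructed in a different, hierarchical model [6].

Ahmed and Roy [7] trained networks that separate the three many-body regimes at $N=14$, with about 99% accuracy from level spacings. They also observed, for $N\le3000$, that the PCA entropy of single-particle probability densities (PDs) signals the transitions. They could not extract reliable exponents from this entropy or from the many-body network outputs. Earlier numerical work had warned that networks may learn the bandwidth [8] and that their exponents depend on the training setup [9]. A PCA entropy of measurement outcomes, which is a different data set, was related to the participation entropy in Ref. [10].

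In this work we determine what these methods can deliver as $N\to\infty$. Theorem 1 shows that level spacings reveal the Hamiltonian parameters, which makes accurate classification possible for any labeling. Theorems 2 and 3 establish the PCA entropy as a label-free order parameter. Theorem 4 gives its finite-size scaling. To our knowledge these are the first rigorous results on this quantity. Our treatment of the critical phase is limited to vanishing on-site potential, and we do not decide whether the MBC phase exists.

Section II defines the model and the data. Section III treats supervised learning, Sec. IV treats PCA, and Sec. V treats finite-size scaling. Section VI concludes, and the appendices contain the technical estimates.

## II. MODEL AND METHODS

### A. Hamiltonian

On a ring of $N$ sites,

$$H=\sum_{j=1}^N t_j(c_j^\dagger c_{j+1}+{\rm H.c.})+\sum_{j=1}^N V_jn_j+U\sum_{j=1}^{N-1}n_jn_{j+1}.\tag{1}$$

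Here $t_j=t(x_j)$ with $t(x)=1+\mu\cos2\pi x$ and $x_j=\theta+(j+\tfrac12)\alpha$. The potential is $V_j=\lambda\cos2\pi(\theta+j\alpha)$, with $\alpha=(\sqrt5-1)/2$ and $\lambda,\mu\ge0$.

At $U=0$ the chain is delocalized for $\mu<1,\ \lambda<2$, localized for $\lambda>2\max(1,\mu)$, and critical otherwise.

We write $\|x\|$ for the distance from a real number $x$ to $\mathbb Z$. Positive constants $c,C$ are independent of $N$ and $\theta$, and $f\asymp g$ means $cg\le f\le Cg$.

### B. Input data

The many-body input is the vector of unrescaled spacings $E_{i+1}-E_i$ at half filling.

The single-particle input is the PD $\rho_j=|\psi_j|^2$ of the normalized central eigenvector, as in Ref. [7]. Our ring differs from theirs in two ways.

- We take $N=F_n$, an odd Fibonacci number, and replace $\alpha$ by $a=F_{n-1}/N$. This removes the defect at the closing bond.
- We thread a flux $\varphi=\pi/2$, equivalent to $\psi_{j+N}=i\psi_j$. This makes the levels simple.

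Phases at which a bond vanishes are omitted. We use the standard estimates

$$|a-\alpha|\le N^{-2},\qquad \|la\|\ge\frac1{3|l|}\quad(0<|l|<N).\tag{2}$$

The shift $\theta\to\theta+a$ translates $\rho$ by one site. The average $\mathbb E$ may be over any distribution of $\theta$ invariant under this shift. In particular, the data may be the $N$ translates of a single eigenvector.

## III. SUPERVISED LEARNING

Let $m_2,m_3$ be the second and third central moments of the many-body spectrum. Each $E_i-\bar E$ is linear in the spacings. One hidden layer of squaring and cubing units therefore computes both moments exactly. With $\chi=-\cos2\pi\alpha\approx0.737$, define

$$X_2=\frac{2m_2}{N}-\frac{U^2}{8},\qquad X_3=-\frac{8m_3}{3UN},$$

$$\hat\lambda^2=\frac{4(X_3-X_2)}{2\chi-1},\qquad \hat\mu^2=2(X_2-1)-\frac{\hat\lambda^2}{2}.$$

**Theorem 1.** *Fix $U\ne0$ and a bounded set of parameters $(\lambda,\mu)$. For every even $N\ge4$ and every $\theta$,*

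$$|\hat\lambda^2-\lambda^2|+|\hat\mu^2-\mu^2|\le C/N .$$

The proof is in Appendix A. It has two consequences.

First, take any partition of the parameter set, and assign to a sample the class nearest to $(\hat\lambda^2,\hat\mu^2)$. The answer is correct for every $\theta$ whenever $(\lambda^2,\mu^2)$ is farther than $C/N$ from the other classes. This covers the three-class and four-class spacing tasks of Ref. [7]. It also covers every artificial subdivision of a single phase.

Second, choose any $\mu_*>0$ and any $\nu>1$, and let $\sigma$ be the logistic function. Then, uniformly in $\theta$ and in the parameters,

$$\sigma\!\Big(N^{1/\nu}\,\frac{\hat\mu^2-\mu_*^2}{2\mu_*}\Big)=\sigma\big(N^{1/\nu}(\mu-\mu_*)\big)+o(1).$$

Indeed, replacing $\hat\mu^2$ by $\mu^2$ changes the argument by $O(N^{1/\nu-1})$. The remaining factor $(\mu+\mu_*)/2\mu_*$ is at least $1/2$, and tends to one wherever the argument stays bounded. A network can thus show an asymptotically perfect collapse at any chosen point, with any chosen exponent above one.

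We make no claim about which features a particular trained network uses. The theorem shows that high accuracy, output plateaus and scaling collapse do not by themselves imply a transition. This motivates a method without labels.

## IV. PRINCIPAL COMPONENT ANALYSIS

### A. PCA methodology

By translation invariance the covariance matrix of $\rho$ is circulant. Its eigenvectors are plane waves, labeled by integers $|b|<N/2$. The mode $b=0$ has zero variance, and the others have variance $e_b/N$, where

$$e_b=\mathbb E|\hat\rho_b|^2,\qquad \hat\rho_b=\sum_j\rho_je^{-2\pi i\,bja}.$$

Let $I=\mathbb E\sum_j\rho_j^2$ be the mean inverse participation ratio. Parseval's identity gives $T:=\sum_{b\ne0}e_b=NI-1$. The explained variance ratios and the PCA entropy are

$$p_b=e_b/T,\qquad S=-\sum_{b\ne0}p_b\ln p_b,\qquad \tilde S=S/\ln N .$$

Since $e_b\le1$,

$$\ln(NI-1)\le S\le\ln N.\tag{3}$$

### B. Delocalized and localized phases

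**Theorem 2.** *For all large $N$:*

*(a) $S\le C$ if $\mu<1$, $\lambda<2$ and $(\lambda,\mu)\neq(0,0)$;*

*(b) $S\ge\ln N-C$ if $\lambda>2\max(1,\mu)$.*

In particular, for each $\mu<1$ the limit of $\tilde S$ jumps from 0 to 1 exactly at $\lambda=2$. The proof uses the following lemma, proved in Appendix B.

**Lemma 1.** *Let $\mu<1$ and $\lambda<2$. There is an analytic 1-periodic function $u$ with the following property. For large $N$, every $\theta$ and every flux, each normalized eigenvector of the central level has the form*

$$\psi_j=N^{-1/2}\big[q_j^+\,i^j\,u(\theta+ja)+q_j^-\,(-i)^j\,\bar u(\theta+ja)\big],\qquad 0\le j<N,$$

*where $|q_j^+|^2+|q_j^-|^2\asymp1$ and $|q^\pm_{j+1}-q_j^\pm|\le C/N$. The flux is here placed in the boundary condition. Unless $\lambda=\mu=0$, $|u|$ is not constant.*

*Proof of Theorem 2.* For a bounded sequence $q_j$ of bounded total variation, summation by parts gives

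$$\Big|\frac1N\sum_{j=0}^{N-1}q_je^{2\pi ij\omega}\Big|\le\frac{C}{1+N\|\omega\|}.\tag{4}$$

(a) By Lemma 1,

$$N\rho_j=|u|^2\big(|q_j^+|^2+|q_j^-|^2\big)+2(-1)^j\,{\rm Re}\big(u^2q_j^+\bar q_j^-\big).$$

Expand $|u|^2$ and $u^2$ in their exponentially convergent Fourier series and apply Eq. (4). For some $\gamma>0$,

$$|\hat\rho_b|\le w_b:=C\sum_{r=0,1}\sum_{m\in\mathbb Z}\frac{e^{-\gamma|m|}}{1+N\|(m-b)a+r/2\|}.$$

As $b$ varies, $ba$ runs once through the multiples of $1/N$ modulo one. Minkowski's inequality then gives $\sum_bw_b^{3/2}\le C$.

Choose $m_0\ne0$ at which $|u|^2$ has a nonzero Fourier coefficient. In $\hat\rho_{m_0}$, the term with $m=m_0$, $r=0$ has modulus at least $c$. The sum of the other terms tends to zero by dominated convergence, uniformly in $\theta$. Hence $T\ge c$. The Shannon entropy is at most the Rényi entropy of order $3/4$, so

$$S\le4\ln\Big(T^{-3/4}\sum_bw_b^{3/2}\Big)\le C.$$

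(b) We use Aubry duality. In the gauge where each bond carries the phase $\varphi/N$, substitute $\psi_j=N^{-1/2}\sum_l\tilde\psi_le^{2\pi ilja}$. The Hamiltonian becomes $\lambda/2$ times that of a ring with parameters $(4/\lambda,\,2\mu/\lambda)$, phase $\varphi/2\pi N$ and flux $-2\pi N\theta$.

This dual ring is delocalized, so Lemma 1 applies to $\tilde\psi$, up to a gauge factor linear in $l$ in the exponent. Equation (4) now gives $\|\psi\|_{3/2}\le C$ in the same way as above. Hölder's inequality,

$$1=\|\psi\|_2\le\|\psi\|_{3/2}^{3/5}\,\|\psi\|_4^{2/5},$$

yields $I\ge c$. Equation (3) completes the proof. ∎

### C. Critical phase

From now on $\lambda=0$, so the critical phase is $\mu\ge1$.

**Theorem 3.** *(a) There is an absolute constant $c>0$ such that, for $\mu=1$ and for Lebesgue-almost every $\mu>1$, all sufficiently large $N$ satisfy*

$$c\ln N\le S\le(1-c)\ln N,\qquad N^{-1+c}\le I\le N^{-c}.$$

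*(b) Let $\mu=1/|\cos\pi l\alpha|$ with $l$ odd, and let $\theta$ be uniformly distributed. Then $S\ge\ln N-C$ for large $N$. These couplings are dense in $(1,\infty)$.*

Thus the PCA entropy separates the generic critical state from both other phases, and "almost every" cannot be replaced by "every."

We prove (a) together with the corresponding bounds for $\frac12\le\mu<1$. Set

$$\xi=(1-\mu)^{-1/2}\ \ (\mu<1),\qquad \xi=\infty\ \ (\mu\ge1),\qquad \ell=\min(N,\xi),$$

and assume that $\ell$ is large.

#### 1. The zero mode

For odd $N$, the map $\psi_j\to(-1)^j\bar\psi_j$ preserves the boundary condition and reverses the energy. The central level is therefore $E=0$, and its eigenvalue equation gives

$$\rho_{j+2}/\rho_j=t_j^2/t_{j+1}^2.\tag{5}$$

This product structure of zero modes is well known [11].

Write $g_\epsilon(y)=(\sin^2\pi y+\epsilon^2)^{1/2}$. Then

$$|t(x)|=2\mu\,g_\epsilon(x-x_0)\,g_\epsilon(x+x_0).$$

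For $\mu\ge1$ we take $\epsilon=0$ and $\cos2\pi x_0=-1/\mu$. For $\mu\le1$ we take $x_0=\frac12$ and $\epsilon^2=(1-\mu)/2\mu$, so that $\epsilon\asymp1/\xi$.

Let $\beta=2a$. We call the continued-fraction denominators $Q<N$ of $\beta$ *scales*. Equation (2) gives $\|l\beta\|\ge1/(6|l|)$ for $0<|l|<N$. Standard continued-fraction theory then yields the following facts.

- Consecutive denominators have ratio at most 6, and they at least double every two steps.
- One has $\|Q\beta\|\le1/Q$.
- The points $i\beta$, $0\le i<Q$, lie within $1/Q$ of distinct multiples of $1/Q$.
- The last scale has $\|Q\beta\|=1/N$ and $Q\ge N/6$.

Appendix C proves the following estimate.

**Lemma 2.** *Let $Q$ be a scale. For $0<\epsilon\le1$, the oscillation in $y$ of $\sum_{i<Q}\ln g_\epsilon(y+i\beta)$ is at most $C/(\epsilon Q)$. For $0\le\epsilon\le1$, up to a factor independent of $y$,*

$$\prod_{i<Q}g_\epsilon(y+i\beta)\asymp h(y):=\min\Big\{1,\ Q\big(\epsilon+\min_{i<Q}\|y+i\beta\|\big)\Big\}.$$

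*The constants are absolute.*

Put $\Lambda(x)=h(x-x_0)h(x+x_0)\le1$. Iterating Eq. (5) gives

$$\frac{\rho_{j+2Q}}{\rho_j}\asymp\Big[\frac{\Lambda(x_j)}{\Lambda(x_{j+1})}\Big]^2.\tag{6}$$

#### 2. Nonresonant scales

Fix $\eta=1/1536$. Call a scale $Q\le N/8$ *good* if $\|2x_0+la\|\ge\eta/Q$ for all odd $|l|<4Q$. Call bond $j$ *weak* if $x_j$ is within distance less than $\eta/2Q$ of $x_0$ or $-x_0$.

At a good scale, this definition and Eq. (2) imply:

(∗) Two weak bonds cannot be at an odd distance smaller than $4Q$.

Also, $\Lambda(x_j)\ge(\eta/2)^2$ if none of the bonds $j,j+2,\dots,j+2Q-2$ is weak.

For $\mu\le1$, every scale $Q\le N/8$ is good by Eq. (2).

For $\mu>1$, suppose that $k<n$, $F_k\ge32$ and $\|2F_kx_0\|\ge\frac14$. Let $Q$ be the largest scale not exceeding $F_k/32$, so that $F_k<192Q$. We have $\|F_ka\|\le F_{n-k}/F_n\le1/F_k$. Hence, for $|l|<4Q$,

$$F_k\|2x_0+la\|\ge\|F_k(2x_0+la)\|\ge\tfrac14-\tfrac18 ,$$

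and $Q$ is good. By Weyl's theorem, $2F_kx_0$ is equidistributed modulo one for almost every $x_0$. So for almost every $\mu>1$, asymptotically half of the indices $k$ qualify.

In all these cases we can therefore select $K\ge c\ln\ell$ good scales

$$32\le Q_1<\dots<Q_K\le c_0\ell .$$

Here $c_0$ is a small absolute constant, and successive ratios exceed a large absolute constant. Both constants are fixed by the requirements below.

#### 3. Lower bound on the entropy

Place site $j$ at the point $x_j$ of the unit circle. These points form a lattice of spacing $1/N$. The step $j\to j+2Q$ is a rotation by $\delta\equiv Q\beta$, with $|\delta|\le1/Q$.

Let $Q\le c_0\ell$ be good, and let $z$ be one of the points $x_0-i\beta$, $0\le i<Q$. Take $\kappa<\eta/2$, and take $c_0$ small enough that $\epsilon\le\kappa/Q$. If $\|x_j-z\|\le\kappa/Q$, then bond $j+2i$ is weak and $\Lambda(x_j)\le2\kappa$. By (∗), $\Lambda(x_{j+1})\ge(\eta/2)^2$. For a small absolute $\kappa$, Eq. (6) gives

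$$\rho_{j+2Q}\le\rho_j/100\qquad\text{whenever }\|x_j-z\|\le\kappa/Q.\tag{7}$$

Halve the lattice repeatedly. The arcs at level $k$ contain $\lfloor N2^{-k}\rfloor$ or $\lceil N2^{-k}\rceil$ points. Let $\rho^{(k)}$ be $\rho$ averaged over each of these arcs.

Choose $k$ with $16/Q\le2^{-k}<32/Q$. Put $k'=k+k_0$, where $k_0$ is an absolute constant with $2^{k_0}\ge128/\kappa$. For small $c_0$ we have $n_0:=\lfloor N2^{-k'}\rfloor\ge4$.

Every level-$k$ arc $A$ contains a point $z$ at distance at least $3/Q$ from its ends. Let $A_0\subset A$ be the level-$k'$ arc containing the lattice point nearest to $z+\delta$. Then $A_0-\delta$ lies within $\kappa/Q$ of $z$. It is covered by two level-$k'$ arcs $A_1,A_2\subset A$. By Eq. (7), the mass of $A_0$ is at most $1/100$ of the combined mass of $A_1$ and $A_2$.

If the means of $\rho$ on all three arcs were within 50% of its mean on $A$, we would get $n_0/2\le3(n_0+1)/100$, which is false. So one of these arcs deviates by more than 50%, and it occupies a fixed fraction of $A$. Summing over $A$ gives

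$$\|\rho^{(k')}-\rho^{(k)}\|_2^2\ge c\,\|\rho^{(k)}\|_2^2.\tag{8}$$

Averaging is an orthogonal projection, so $\|\rho^{(k')}\|_2^2\ge(1+c)\|\rho^{(k)}\|_2^2$. The level ranges of the selected scales do not overlap. Therefore, for every $\theta$,

$$N\|\rho\|_2^2\ge(1+c)^K\ge\ell^{\,c'}.\tag{9}$$

With Eq. (3), this proves the lower bounds on $I$ and $S$.

#### 4. Upper bound on the entropy

We combine a two-sided repetition argument, in the spirit of Gordon [12], with a Riesz product, as in the circle of ideas around Chang's lemma [13].

Let $Q$ be good. The factors $\Lambda(x_j)$ and $\Lambda(x_{j-2Q+1})$ involve bonds of opposite parity at distances below $4Q$. By (∗), one of the two is at least $(\eta/2)^2$. By Eq. (6), they are the numerators in $\rho_{j+2Q}/\rho_j$ and $\rho_{j-2Q}/\rho_j$, respectively. Thus

$$\rho_{j+2Q}+\rho_{j-2Q}\ge2c_1\rho_j$$

for every $j$, with an absolute constant $0<c_1\le1$.

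Multiply by $\rho_j$, sum over $j$, average, and use Parseval's identity. This gives

$$1+\sum_{b\neq0}e_b\cos(2\pi bQ\beta)\ge c_1(T+1).$$

Since $T$ is large by Eq. (9),

$$\sum_bp_b\cos(2\pi bQ\beta)\ge c_1/2.\tag{10}$$

Define

$$\Phi(b)=\prod_{r=1}^K\Big[1+\frac{c_1}{4}\cos(2\pi bQ_r\beta)\Big]>0 .$$

Equation (10) and the inequality $\ln(1+y)\ge y-y^2$, valid for $|y|\le\frac12$, give

$$\sum_bp_b\ln\Phi(b)\ge Kc_1^2/16.\tag{11}$$

Let $L=\lfloor\ell\rfloor$. Because the scales are well separated, $\Phi$ equals one plus harmonics of frequencies $l\beta$ with $0<|l|\le2Q_K$. For small $c_0$, these satisfy $\|l\beta\|\ge1/L$. Poisson summation therefore gives, for any $b_0$,

$$\sum_{b\in\mathbb Z}\Big[\frac{\sin(\pi(b-b_0)/L)}{\pi(b-b_0)/L}\Big]^2\Phi(b)=L.$$

Hence $\Phi$ sums to at most $\pi^2L/4$ on any block of $L$ consecutive integers.

Split the labels $b$ into such blocks, and let $S_{\rm bl}$ be the entropy of the block index under $p$. Gibbs' inequality within each block, together with Eq. (11), yields

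$$S\le S_{\rm bl}+\ln(\pi^2L/4)-Kc_1^2/16.\tag{12}$$

If $\ell=N$, one block suffices and $S_{\rm bl}=0$. Then $S\le(1-c)\ln N$. Equation (3) gives $I\le N^{-c}$ after decreasing $c$. This proves Theorem 3(a).

#### 5. Resonant couplings

Let $\mu=1/|\cos\pi l\alpha|$ with $l>0$ odd. We may choose $x_0$ with $2x_0\equiv l\alpha \pmod 1$. These couplings are dense because the odd multiples of $\alpha$ are dense modulo one. Related cancellations between zeros occur in quasiperiodic Ising chains [14].

Put $f_j=|\sin\pi(x_j-x_0)|$. By Eq. (2),

$$|t_j|=2\mu f_jf_{j+l}(1+r_j),\qquad |r_j|\le CN^{-2}/f_{j+l}.$$

For half of all phases, $\min_j\|x_j-x_0\|\ge1/4N$. For these phases $\sum_j|r_j|=O(N^{-1}\ln N)$.

The sequence

$$\tau_j=\prod_{i=0}^{l-1}f_{j+i}^{-2(-1)^i}$$

satisfies $\tau_j\tau_{j+1}=(f_jf_{j+l})^{-2}$. It therefore obeys Eq. (5) up to the factors $1+r_j$. Steps of two visit the whole odd ring, so $\rho_j\asymp\tau_j/\sum_i\tau_i$.

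At most one of $f_j,\dots,f_{j+l-1}$ is below a small $l$-dependent constant. It follows that $\sum_j\tau_j\le C\sum_jf_j^{-2}\le CN^2$. At the site minimizing $f_j$ we have $\tau_j\ge cN^2$. Thus $I\ge c$, and Eq. (3) proves Theorem 3(b). ∎

## V. FINITE-SIZE SCALING

The principal component $b$ is the $b$th harmonic of the modulation. We define the width of the PCA spectrum by

$$W=\Big(\sum_bb^2p_b\Big)^{1/2}.$$

**Theorem 4.** *Let $\lambda=0$, $\frac12\le\mu\le1$, and $\ell=\min\{N,(1-\mu)^{-1/2}\}$. There are absolute constants $c,C,\ell_0$ such that, whenever $\ell\ge\ell_0$,*

$$c\,\ell\le W\le C\ell,\qquad c\ln\ell\le S\le(1-c)\ln\ell .$$

*Proof.* Let $\nabla\rho$ be the difference of $\rho$ between neighboring lattice points on the circle. Then

$$N\|\nabla\rho\|_2^2=\sum_b4\sin^2(\pi b/N)\,|\hat\rho_b|^2\asymp N^{-2}\sum_bb^2|\hat\rho_b|^2.\tag{13}$$

For the upper bound on $W$, only $\xi\le N$ needs proof. At the last scale, $j\to j+2Q$ is a step between neighbors on the circle. Equation (5) and the first part of Lemma 2 give $|\ln(\rho_{j+2Q}/\rho_j)|\le C\xi/N$. Hence $\|\nabla\rho\|_2\le C(\xi/N)\|\rho\|_2$. Equation (13) and $T\ge1$ give $W\le C\xi$.

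For the lower bound, choose a scale with $c_0\ell/6<Q\le c_0\ell$, which is good. Equation (8) and orthogonality give $\|\rho-\rho^{(k)}\|_2^2\ge c\|\rho\|_2^2$. The Poincaré inequality on each arc gives $\|\rho-\rho^{(k)}\|_2\le C(N/Q)\|\nabla\rho\|_2$. Equation (13) then yields $W\ge cQ$.

The lower bound on $S$ follows from Eqs. (3) and (9). Since $W\le C\ell$, the block index in Eq. (12) has bounded second moment. Therefore $S_{\rm bl}\le C$, which gives the upper bound. ∎

The theorem has two consequences.

First, in its range of validity,

$$W/N\asymp\min\{1,\,[(1-\mu)N^2]^{-1/2}\}.$$

PCA thus determines the critical point $\mu_c=1$ and the exponent $\nu=1/2$ without labels. This value agrees with the known dual Lyapunov exponent [1,2]; the new point is that PCA provably measures it. Reference [7] fitted $\nu=0.4$ to other observables on the line $\lambda=0.5$.

Second, the normalized entropy cannot collapse. Suppose that

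$$\tilde S=f\big((1-\mu)N^{1/\nu}\big)+o(1)$$

uniformly in $\mu\in[\frac12,1]$, for some function $f$ and some $\nu>0$. Holding the argument fixed as $N\to\infty$, Theorem 4 gives $f\ge c\min\{1,1/2\nu\}$ on $(0,\infty)$. But at $\mu=\frac12$, Theorem 2 gives $\tilde S\to0$, a contradiction. On this line, the kind of failure reported in Ref. [7] persists at all sizes.

Table I collects the results.

**TABLE I.** PCA entropy of the central eigenstate.

| Regime | $S$ |
|---|---|
| Delocalized phase, except the free point | $O(1)$ |
| Localized phase | $\ln N-O(1)$ |
| $\lambda=0$, $\mu\uparrow1$ | between $c\ln\ell$ and $(1-c)\ln\ell$ |
| $\lambda=0$, $\mu=1$ or almost every $\mu>1$ | between $c\ln N$ and $(1-c)\ln N$ |
| $\lambda=0$, resonant $\mu$ | $\ln N-O(1)$ |

## VI. CONCLUSION AND OUTLOOK

We have shown that error-free supervised classification of many-body EAAH spectra is achievable away from class boundaries, for any labeling. Establishing the MBC phase therefore needs evidence beyond such classification. In the single-particle problem, the PCA entropy is a true order parameter, and the translates of one eigenvector suffice to compute it. On the off-diagonal line we obtained its fractal growth, a dense set of exceptions, and the exact correlation-length exponent.

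Several questions remain open. The critical bounds rely on the scalar recursion (5) and are not proved for $\lambda>0$. We have not shown that $\tilde S$ converges in the critical phase. Our constants are not optimized, so Theorem 1 gives no quantitative guarantee at $N=14$. A rigorous unsupervised theory of the interacting chain is still lacking.

## Appendix A: Spectral moments

Put $s_j=2n_j-1$ and $Y=\sum_{j<N}s_js_{j+1}$. At half filling $\sum_js_j=0$, so up to a constant

$$H=H_{\rm hop}+H_1+\frac U4Y,\qquad H_1=\frac12\sum_jv_js_j .$$

Here $v_j$ is $V_j-\frac U2(\delta_{j1}+\delta_{jN})$ with its spatial mean subtracted. Geometric sums give

$$\sum t_j^2=N\Big(1+\frac{\mu^2}2\Big)+O(1),\qquad \sum v_j^2=\frac{N\lambda^2}2+O(1),\qquad \sum v_jv_{j+1}=-\frac{N\chi\lambda^2}2+O(1).$$

Let $\langle\cdot\rangle$ be the normalized trace at half filling. A product of an odd number of spins has zero mean. A product of $2k$ distinct spins has mean

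$$(-1)^k\binom{N/2}{k}\Big/\binom N{2k}=O(N^{-k}).$$

Hence $\langle Y\rangle=-1$ and $\langle Y^2\rangle=N+O(1)$.

In $\langle Y^3\rangle$, terms with a repeated bond contribute $3N\langle Y\rangle+O(1)$. There are $O(N^k)$ triples of distinct bonds forming $k$ separate runs, each with mean $O(N^{-k})$. The third central moment of $Y$ is therefore $O(1)$.

The same counting gives

$${\rm Cov}(s_is_{i'},Y)=\mathbf 1[\{i,i'\}\text{ is a bond of }Y]+O(1/N)\qquad(i\ne i').$$

The remainder has one common value for all pairs, except for $O(N)$ pairs that are adjacent or contain an end site. Since $\sum_{i\ne i'}v_iv_{i'}=-\sum v_i^2$, we obtain

$${\rm Cov}(H_1^2,Y)=\tfrac12\sum_jv_jv_{j+1}+O(1).$$

Terms containing one or three factors of $H_{\rm hop}$ have zero trace. The diagonal part of $H_{\rm hop}^2$ is $\frac12\sum_jt_j^2(1-s_js_{j+1})$. Consequently,

$$m_2=\tfrac12\sum t_j^2+\tfrac14\sum v_j^2+\tfrac{U^2N}{16}+O(1),$$

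$$m_3=\tfrac{3U}4\,{\rm Cov}(H_{\rm hop}^2+H_1^2,\,Y)+O(1)=\tfrac{3U}8\Big(\sum v_jv_{j+1}-\sum t_j^2\Big)+O(1).$$

Thus

$$X_2=1+\frac{\mu^2}2+\frac{\lambda^2}4+O(1/N),\qquad X_3=1+\frac{\mu^2}2+\frac{\chi\lambda^2}2+O(1/N).$$

Since $2\chi\ne1$, solving for $\lambda^2$ and $\mu^2$ proves Theorem 1. ∎

## Appendix B: Proof of Lemma 1

For $\mu<1$ the hopping is positive. On the infinite chain, the vector $(\psi_j,t_{j-1}\psi_{j-1})$ is propagated by

$$A_E(x)=\frac1{t(x+\alpha/2)}\begin{pmatrix}E-\lambda\cos2\pi x&-1\\ t(x+\alpha/2)^2&0\end{pmatrix},\qquad x=\theta+j\alpha .$$

The integrated density of states is $1-2\varrho(E)$, where $\varrho$ is the rotation number. Choose $E_*$ with $\varrho(E_*)=1/4$. It lies in the spectrum by gap labeling, since $\frac12\notin\mathbb Z+\alpha\mathbb Z$.

We use three known results.

1. For $0<\lambda<2$ and $\mu<1$, every energy in the spectrum is subcritical: its Lyapunov exponent vanishes on a strip of complex phases [2,3].
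2. A subcritical analytic one-frequency ${\rm SL}(2,\mathbb R)$ cocycle is almost reducible: analytic conjugacies bring it arbitrarily close to constants on a fixed strip [15].
3. Suppose such a cocycle is almost reducible, $\alpha$ is Diophantine, and $\|2\varrho-m\alpha\|\ge c(1+|m|)^{-C}$ for all integers $m$. Then it is analytically conjugate to a constant rotation [16].

The last hypothesis holds for $\varrho=1/4$, because $\|\frac12-m\alpha\|\ge\frac12\|2m\alpha\|$. Composing the conjugacy with a rotation removes its degree. We obtain an analytic periodic $B(x)\in{\rm SL}(2,\mathbb R)$, homotopic to a constant, with

$$B(x+\alpha)^{-1}A_{E_*}(x)B(x)=R,$$

where $R$ is the rotation by $\pi/2$.

For $\lambda=0$ this holds directly with $E_*=0$ and $B={\rm diag}(u,1/u)$. Here $\ln u$ is the Fourier-series solution of $\ln u(x)+\ln u(x+\alpha)=-\ln t(x+\alpha/2)$.

**Location of the central level.** We have

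$$A_E=A_{E_*}[1+(E-E_*)Z],\qquad Z=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$

On the ring, define $w_j=B(\theta+ja)^{-1}(\psi_j,t_{j-1}\psi_{j-1})^{\sf T}$. By Eq. (2),

$$w_{j+1}=R\big[1+(E-E_*)B^{-1}ZB+O(N^{-2})\big]w_j.\tag{B1}$$

For a real solution, one step turns $w_j$ through the angle

$$\frac\pi2-(E-E_*)\frac{\psi_j^2}{|w_j|^2}+O\big((E-E_*)^2+N^{-2}\big).$$

Moreover, $\psi_j^2+\psi_{j+1}^2\ge c|w_j|^2$. For fixed large $C_1$ and large $N$, the rotation numbers of the periodic chain at $E_*\pm C_1/N$ therefore differ from $1/4$ by at least $cC_1/N$, in opposite directions.

Each of the $N$ Floquet bands contains one ring eigenvalue, for any flux. The number of eigenvalues below $E$ is thus within one of $N(1-2\varrho)$. It follows that the central eigenvalue is $E_*+O(1/N)$.

**Form of the eigenvector.** At this energy, Eq. (B1) reads $w_{j+1}=R[1+O(1/N)]w_j$. Let $e_\pm$ be complex-conjugate eigenvectors of $R$ with eigenvalues $\pm i$, and write

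$$w_j=N^{-1/2}\sum_\pm q_j^\pm(\pm i)^je_\pm .$$

Then $|q_{j+1}-q_j|\le C|q_j|/N$, and normalization gives $|q_j|\asymp1$. Taking $u$ to be the first component of $Be_+$ gives the stated form.

**Nonconstant modulus.** Suppose $|u|$ is constant, and rescale it to one. The sequence $\psi_j=i^ju(\theta+j\alpha)$ solves the infinite chain at $E_*$. Write

$$t_j\bar\psi_j\psi_{j+1}=y(x_j)+iJ,$$

with $y$ real and continuous. The constant $J$ is the Wronskian of the real and imaginary parts of $\psi$. It is nonzero because $B$ is invertible.

The eigenvalue equation gives

$$y(x+\alpha/2)+y(x-\alpha/2)=E_*-\lambda\cos2\pi x.$$

Comparing Fourier coefficients, $y=y_0+y_1\cos2\pi x$ with $y_1=-\lambda/(2\cos\pi\alpha)$. The identity $y^2+J^2=t^2$ then requires

$$y_1^2=\mu^2,\qquad y_0y_1=\mu,\qquad y_0^2+J^2=1 .$$

If $\mu\ne0$, these force $J=0$. Hence $\mu=0$, and then $\lambda=0$. ∎

## Appendix C: Proof of Lemma 2

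Products of this kind are studied in Ref. [3]. We need a two-sided version that is uniform in $\epsilon$ and $N$. Write $\Sigma_M\phi(y)=\sum_{i<M}\phi(y+i\beta)$ and $f=\ln g_\epsilon$.

**Discrepancy.** Split an orbit of length $M<N$ greedily into blocks whose lengths are scales, with at most six blocks of each length. For an arc of length $v$, each block has counting error $O(1)$.

There are $O(1+\ln(1+Mv))$ blocks of length at least $1/v$. The remaining blocks together have length $O(1/v)$. Their points are separated by at least $cv$, so their total counting error is $O(1)$. The discrepancy on the arc is therefore $O(1+\ln(1+Mv))$.

For $k=1,2$, the derivative $f^{(k)}$ has mean zero, and $|f^{(k+1)}(y)|\le C(\|y\|+\epsilon)^{-k-1}$. Integrating by parts against the discrepancy of arcs starting at zero gives

$$\|\Sigma_Mf^{(k)}\|_\infty\le C\epsilon^{-k}\,[1+\ln(1+M\epsilon)].\tag{C1}$$

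**Oscillation.** For a smooth periodic function $\phi$ and $M<Q$,

$$\Sigma_Q\phi(y+M\beta)-\Sigma_Q\phi(y)=\Sigma_M\phi(y+Q\beta)-\Sigma_M\phi(y).$$

We have $\|Q\beta\|\le1/Q$, and every point of the circle is within $2/Q$ of some $M\beta$. Thus

$${\rm osc}\,\Sigma_Q\phi\le\frac CQ\max_{M\le Q}\|\Sigma_M\phi'\|_\infty.\tag{C2}$$

Apply this to $\phi=f'$, which has mean zero. With Eq. (C1),

$$\|\Sigma_Qf'\|_\infty\le\frac C\epsilon\,\frac{1+\ln(1+Q\epsilon)}{Q\epsilon}.$$

In the block decomposition of any $M<N$, the blocks with $Q\ge1/\epsilon$ therefore contribute $O(1/\epsilon)$ in total. The other blocks have total length $O(1/\epsilon)$, and contribute $O(1/\epsilon)$ by Eq. (C1). Hence $\|\Sigma_Mf'\|_\infty\le C/\epsilon$. Equation (C2) with $\phi=f$ proves the first assertion.

**Products.** If $\epsilon\ge1/Q$, then $h=1$ and the second assertion follows from the first.

If $\epsilon<1/Q$, compare with the product of $g_{1/Q}$, which is constant up to absolute factors. The points $y+i\beta$ are separated by at least $1/6Q$. For the $k$th nearest point to zero, with $k\ge2$, the ratio $g_\epsilon/g_{1/Q}$ lies between $(1+C/k^2)^{-1}$ and 1. The product of these ratios is $\asymp1$. The nearest point contributes a factor $\asymp h(y)$. ∎
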